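\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage, enumitem}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
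\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ntw}{\cN^{\mathrm{tw}}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Counting elliptic curves with an isogeny by conductor]{Counting elliptic curves with a cyclic isogeny\\ by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N=7$ and for all $N \geq 10$, we prove unconditionally that there are $(c_N+o(1))X^{1/2}$ elliptic curves over the rationals of conductor at most $X$ with a cyclic isogeny of degree $N$. For every other $N$, the count grows faster than $X^{1/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and setup}

Elliptic curves over $\Q$ are tabulated by conductor, but they are much easier to count by height. Watkins \cite{Watkins} predicted that the number of curves $E$ with conductor $\cond(E) \leq X$ is asymptotic to a constant times $X^{5/6}$, and Duke--Kowalski \cite{DK} proved the upper bound $O(X^{1+\epsilon})$. The difficulty comes from curves of small conductor and very large height.

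Known asymptotics either exclude such curves or control them by a hypothesis. Shankar--Shankar--Wang \cite{SSW} count large families subject to restrictions on the $j$-invariant and the Szpiro ratio, and Xiao \cite{Xiao} treats restricted families with a point of order $2$. Assuming Vojta's conjecture, Jeong--Oh--Park \cite{JOP} obtain an asymptotic for all curves, and Barquero-Sanchez \cite{BS} obtains one for each torsion group. A proof of Vojta's conjecture has just been announced by OpenAI and is still being examined \cite[\S 1.6]{BS}. We expect that it would also imply our theorems, with better error terms. We use neither it nor any form of the $abc$ conjecture.

Our subject is the count of $\Q$-isomorphism classes
\begin{equation}
\cN_N(X) := \#\{E/\Q : \cond(E) \leq X \text{ and $E$ has a cyclic $N$-isogeny over $\Q$}\}.
\end{equation}
The corresponding counts by height have been studied at length \cite{AHPP, BoS, Molnar, MV, PPV, PS}.

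The case $N=7$ shows what stands in the way. The $j$-invariants in question are
\[
j = \frac{(t^2+13t+49)(t^2+5t+1)^3}{t}, \qquad t=a/b \in \Q^\times .
\]
Up to a bounded factor, the least conductor of a curve with this $j$-invariant is $\rad(ab)s^2$, where $s$ is the product of the primes whose exponent in $a^2+13ab+49b^2$ is not a multiple of $3$. Without $abc$, a bound $X$ on this quantity gives no polynomial bound on $a$ and $b$. Uniform bounds for Thue--Mahler equations do show that only $X^{1/2}\log^{O(1)} X$ values of $j$ occur. But a single $j$ already has about $X^{1/2}$ quadratic twists of conductor at most $X$, and to sum over $j$ we must get below $X^{1/2}$.

\subsection{Results}

Our main theorem is the following (Theorem \ref{thm:main}).

\begin{theorem}\label{intro:main}
Let $N=7$ or $N \geq 10$. There is a constant $c_N \geq 0$ such that for every $A>0$,
\[
\cN_N(X) = c_N X^{1/2} + O\bigl(X^{1/2}/\log^A X\bigr)
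\]
as $X \to \infty$. We have $c_N>0$ whenever some elliptic curve over $\Q$ has a cyclic $N$-isogeny.
\end{theorem}

The constant $c_N$ is the convergent series \eqref{eqn:cN}. The implied constant depends on $N$ and $A$, and it is ineffective because we use the Siegel--Walfisz theorem. The list of degrees cannot be enlarged: for all other $N$ we have $\cN_N(X) \gg X^{1/2}\log X$ (Proposition \ref{prop:other}). We do not obtain an asymptotic for those $N$.

The content of the theorem lies in the degrees $N=7,10,12,13,16,18,25$, for which infinitely many $j$-invariants occur. To our knowledge, no asymptotic by conductor for a family with infinitely many $j$-invariants has appeared before without either a hypothesis or a restriction that limits the height.

Combining the theorem with work of Smith \cite{Smith} gives a form of the minimalist conjecture in the conductor ordering (Corollary \ref{cor:rank}).

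\begin{corollary}
Let $N$ be as above, with $c_N>0$, and order the elliptic curves with a cyclic $N$-isogeny by conductor. Then half have $2^\infty$-Selmer corank $0$ and half have $2^\infty$-Selmer corank $1$.
\end{corollary}

Both results rest on a bound for twist classes. For $j \in \Q \smallsetminus \{0,1728\}$, let $\cond(j)$ be the least conductor of an elliptic curve over $\Q$ with invariant $j$. Let $\cJ_N$ be the set of such $j$ for which these curves have a cyclic $N$-isogeny, and put
\begin{equation}
\Ntw_N(X) := \#\{j \in \cJ_N : \cond(j) \leq X\}.
\end{equation}
We prove the following (Theorem \ref{thm:tw}).

\begin{theorem}\label{intro:tw}
Let $N=7$ or $N \geq 10$. Then $\Ntw_N(X) = O(X^{1/2}/\log^A X)$ for every $A>0$.
\end{theorem}

Counting twist classes first and summing over twists afterwards is the method used for the height by Molnar--Voight \cite{MV} and Molnar \cite{Molnar}. They also show how the perfect powers dividing a norm form govern the minimal twist.

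The new ingredient is Theorem \ref{thm:TM}, which says that few integers occur as radicals of values of a binary form, uniformly as the form varies. We reduce modulo many primes $m \equiv 1 \pmod{\ell}$, where $\ell$ is nearly as large as $m$. The unknown exponents then matter only modulo $\ell$, and the largest prime of a solution is forced into a small set of ray classes. Congruence arguments of this kind go back to Sophie Germain and to Skolem. Ostafe--Pomerance--Shparlinski \cite{OPS}, following an idea of Erd\H{o}s, use related moduli to count solvable unit equations in a fixed group. In our situation both the group and the number field vary. We handle the variation of the field with Linnik's device of raising a sum over primes to a high power, as in \cite{DK}.

\subsection{Contents}

Section \ref{sec:curves} relates the conductor to values of binary forms. Section \ref{sec:analytic} collects the analytic tools, and section \ref{sec:TM} applies them to Thue--Mahler equations. Theorem \ref{intro:tw} is proved in section \ref{sec:tw}, and Theorem \ref{intro:main} in section \ref{sec:main}.

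Throughout, $p$ and $m$ denote primes. For $n \neq 0$, we write $\rad(n)$ for the product of the primes dividing $n$ and $\omega(n)$ for their number. The conductor of an abelian number field $K$ is $f_K$. Implied constants may depend on $N$ and $A$, but exponents written $O(1)$ do not depend on $A$.

\section{Conductors and isogenies}\label{sec:curves}

In this section, we turn a bound on the conductor into bounds on the radicals of values of binary forms.

\subsection{Conductors of twists}

Fix $j \in \Q \smallsetminus \{0,1728\}$ and let $q=\cond(j)$. For odd $c>0$, let $c^* = \pm c$, with the sign chosen so that $c^* \equiv 1 \pmod 4$.

\begin{lemma}\label{lem:twists}
There are $2^{\omega(2q)+1}$ curves $E_i$ with invariant $j$, whose conductors $\nu_i$ are multiples of $q$ composed of primes dividing $2q$, with the following property. Every curve with invariant $j$ is, in exactly one way, the quadratic twist of some $E_i$ by $c^*$ with $c>0$ squarefree and prime to $2q$. This twist has conductor $\nu_i c^2$.
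\end{lemma}

\begin{proof}
The curves with invariant $j$ are the twists of any one of them by the Dirichlet characters $\chi$ with $\chi^2=1$. Write $\chi=\prod_p \chi_p$, where $\chi_p$ has $p$-power conductor. There are four choices for $\chi_2$ and two for every other $\chi_p$. An unramified twist does not change a conductor exponent, so the exponent at $p$ depends only on $\chi_p$. All exponents can therefore be minimized at once, and $q$ divides the conductor of every twist.

Now start from a curve of conductor $q$, and let the $E_i$ be its twists by the characters $\prod_{p \mid 2q}\chi_p$. For $p \nmid 2q$, a nontrivial $\chi_p$ raises the exponent at $p$ from $0$ to $2$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $p$ be a prime.
\begin{enumerate}
\item If $v_p(j)<0$, then $p \mid q$ and $-v_p(j) \ll q\log q$.
\item If $v_p(j)$ is positive and prime to $3$, or $v_p(j-1728)$ is positive and odd, then $p^2 \mid q$.
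\end{enumerate}
\end{lemma}

\begin{proof}
Take a minimal model of a curve of conductor $q$, so that $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$. Part (a) follows from $-v_p(j) \leq v_p(\Delta)$ and the bound $\log|\Delta| \ll q \log q$ of Murty--Pasten \cite{MP}. In (b), the two formulas exclude good reduction, and $v_p(j) \geq 0$ excludes multiplicative reduction.
\end{proof}

\subsection{The modular curves}

We first check that nothing is lost by leaving out $j=0,1728$.

\begin{lemma}\label{lem:CM}
If $E/\Q$ has $j(E) \in \{0,1728\}$ and a cyclic $N$-isogeny over $\Q$, then $N \in \{1,2,3,4,6,9\}$.
\end{lemma}

\begin{proof}
Let $\cO$ be the geometric endomorphism ring of $E$, and let $H$ be the kernel of the isogeny. The largest $\cO$-submodule of $H$ has the form $E[\fn]$, with $\cO/\fn$ cyclic. It is Galois stable, so $\fn=\overline{\fn}$. Hence $\Nm \fn$ divides $3$ if $j(E)=0$ and divides $2$ if $j(E)=1728$.

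If the multiplier ring of a lattice is the order of conductor $f$ in $\cO$, then the largest $\cO$-submodule of the lattice has index $f$. So $E/H$ has complex multiplication by the order of conductor $f=N/\Nm\fn$. This order has class number $1$, since $j(E/H) \in \Q$. Thus $f \leq 3$ in the first case and $f \leq 2$ in the second \cite[Theorem 7.30]{Cox}.
\end{proof}

If $X_0(N)$ has positive genus, then $\cJ_N$ is finite \cite{Kenku, Mazur}. For the rest of this section, $N$ is one of the seven remaining degrees in Theorem \ref{intro:main}, so that $X_0(N) \simeq \PP^1_\Q$. The following table gives the standard count of cusps \cite[Chapter 3]{DS} and defines an integer $e$.
\[
\begin{array}{c|cc|cc|ccc}
N & 7 & 13 & 10 & 25 & 12 & 16 & 18\\ \hline
\text{rational cusps} & 2 & 2 & 4 & 2 & 6 & 4 & 4\\
\text{other cusps} & 0 & 0 & 0 & 4 & 0 & 2 & 4\\
e & 3 & 3 & 2 & 2 & 1 & 1 & 1
\end{array}
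\]

If $e=3$, let $\zeta$ be a primitive cube root of unity and let $j_e=0$. If $e=2$, let $\zeta=\sqrt{-1}$ and $j_e=1728$. In both cases $X_0(N)$ has exactly two elliptic points of order $e$. They correspond to the two conjugate ideals of $\Z[\zeta]$ with quotient $\Z/N\Z$, so they are defined over $\Q(\zeta)$ and are conjugate. They are simple zeros of $j-j_e$. We choose coordinates $(a:b)$ over $\Q$ in which these points are $a/b=\zeta$ and $a/b=\overline{\zeta}$. If $e=1$, we choose any coordinates, and statements involving $\zeta$ should be ignored.

Let $C_1 \in \Z[a,b]$ be a product of $4-e$ primitive linear forms vanishing at distinct rational cusps. Let $C_2 \in \Z[a,b]$ be a primitive form whose zeros are the remaining cusps, each taken once. By the table, $\deg C_2 \geq 4-e$.

Write $j$ and $j-j_e$ as constants times products of powers of primitive irreducible forms. Fix a positive multiple $\fd$ of $6$ that is divisible by the numerators and denominators of these constants and by the resultant of any two nonproportional forms that occur. Let $a,b$ be coprime with $j=j(a:b) \neq 0,1728,\infty$, and let $p \nmid \fd$. Then $p$ divides at most one of $C_1(a,b)$, $C_2(a,b)$ and $\Nm(a-b\zeta)$, and
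\begin{equation}\label{eqn:vals}
\begin{aligned}
p \mid C_i(a,b) &\implies v_p(j) \leq -v_p(C_i(a,b)),\\
p \mid \Nm(a-b\zeta) &\implies v_p(j-j_e) = v_p(\Nm(a-b\zeta)).
\end{aligned}
\end{equation}

\subsection{Descent to binary forms}

For each $j \in \cJ_N$, fix a rational point $(a:b)$ above $j$, with $a,b$ coprime integers. If $e>1$, fix also a factorization
\begin{equation}
a-b\zeta = \sigma\xi^e, \qquad \xi=x+y\zeta,
\end{equation}
in the principal ideal domain $\Z[\zeta]$, with $\sigma$ free of $e$th powers. Then $\gcd(x,y)=1$. If $e=1$, put $\sigma=1$ and $(x,y)=(a,b)$. We attach to $j$ the squarefree integers
\begin{equation}
r_1 := \rad C_1(a,b), \qquad r_2 := \rad C_2(a,b), \qquad s := \rad \Nm \sigma .
\end{equation}

For fixed $\sigma$, the coordinates $a$ and $b$ are integral forms of degree $e$ in $x,y$. Define the form $F_{\sigma,i}$ by $F_{\sigma,i}(x,y) = C_i(a,b)$. In the coordinates $\xi/\overline{\xi}$ and $(a-b\zeta)/(a-b\overline{\zeta})$, the map $(x:y) \mapsto (a:b)$ is a constant times the $e$th power map. It is therefore unramified over the cusps. So $F_{\sigma,i}$ has nonzero discriminant, and its degree lies between $3$ and $8$.

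\begin{definition}
An integral binary form with nonzero discriminant is \textsf{admissible} if it is a cubic form with square discriminant, or a product of two quadratic forms over $\Q$.
\end{definition}

The splitting field of an admissible form is $\Q$ or is quadratic, cyclic cubic, or biquadratic.

\begin{lemma}\label{lem:descent}
The quantities attached to $j \in \cJ_N$ have the following properties.
\begin{enumerate}
\item The integer $r_1r_2s^2$ divides $\fd^4\cond(j)$.
\item At most $6 \cdot 4^{\omega(s)}$ values of $\sigma$ give the same $s$.
\item The form $F_{\sigma,1}$ is admissible, and its coefficients are $O(s)$.
\item If $K$ is a quadratic or cubic subfield of the splitting field of $F_{\sigma,1}$, then $f_K$ or $f_K/s$ lies in a finite set depending only on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
No rational prime divides $a-b\zeta$. So $a-b\zeta$ has no inert prime factor, is divisible at most once by the ramified prime, and is divisible by at most one of two conjugate split primes. This gives (b), as well as $\Nm\sigma \leq s^{e-1}$. It also shows that $e \nmid v_p(\Nm(a-b\zeta))$ for $p \mid s$. Part (a) now follows from \eqref{eqn:vals} and Lemma \ref{lem:local}.

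Parts (c) and (d) are clear for $e=1$, so let $e>1$. The coefficients of $F_{\sigma,1}$ are $O(|\sigma|^{4-e})=O(s)$. Each linear factor of $C_1$ equals $\Tr(\beta(a-b\zeta))$ for a fixed $\beta \in \Q(\zeta)^\times$. It gives the factor $\Tr(\beta\sigma\xi^e)$ of $F_{\sigma,1}$.

If $e=2$, there are two such factors, with discriminants $16s\Nm\beta$ and $16s\Nm\beta'$. So $K$ is generated by a square root of $s\Nm\beta$, of $s\Nm\beta'$, or of $\Nm(\beta\beta')$.

If $e=3$, there is one factor, with discriminant $(27\Nm(\beta\sigma))^2$. Over $\Q(\zeta)$ its splitting field is generated by a cube root of $\overline{\beta\sigma}/(\beta\sigma)$. Outside a fixed finite set, the primes that ramify in $K$ are therefore exactly those dividing $s$. Since $f_K$ or $f_K/9$ is squarefree, (d) follows.
\end{proof}

\section{Analytic ingredients}\label{sec:analytic}

In this section, we prepare the tools for the sieve. The main one says that, in almost every field, primes do not concentrate in few ray classes.

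\subsection{Two classical bounds}

\begin{theorem}[Evertse]\label{thm:Evertse}
Let $F$ be an integral binary form of degree $n \geq 3$ with nonzero discriminant, and let $r \geq 1$. At most $2 \cdot 7^{n^3(2\omega(r)+3)}$ coprime pairs $(x,y)$ have $F(x,y) \neq 0$ and $\rad F(x,y) \mid r$.
\end{theorem}

\begin{proof}
See \cite[Corollary 2]{Evertse}.
\end{proof}

We use this together with the estimate $\sum_{r \leq Y}\kappa^{\omega(r)} \ll_\kappa Y(\log 2Y)^{\kappa-1}$, valid for $\kappa \geq 1$.

\begin{theorem}[Adleman--Pomerance--Rumely]\label{thm:APR}
There is $c>0$ with the following property. For every large $Y$, some positive integer $\Lambda<Y^2$ is divisible by $m-1$ for at least $\exp(c\log Y/\log\log Y)$ primes $m$.
\end{theorem}

\begin{proof}
See \cite[Proposition 10]{APR}.
\end{proof}

\subsection{Large sums over primes}

Let $L$ be a number field of degree at most $9$ and discriminant $D_L$. Let $\Psi$ be a nontrivial ray class character of $L$, to a modulus with finite part $\fq$. We say that $\Psi$ has \textsf{size at most $Q$} if $|D_L|\Nm\fq \leq Q$. The $L$-function of $\Psi$ is then entire, and the convexity bound \cite[\S 5.2]{IK} gives $L(u,\Psi) \ll Q(1+|u|)^9$ for $\operatorname{Re} u \geq 3/4$. By Mellin inversion,
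\begin{equation}\label{eqn:smooth}
\sum_{\fa}\Psi(\fa)\exp(-\Nm\fa/Y) \ll QY^{3/4}.
\end{equation}

\begin{lemma}\label{lem:Linnik}
Let $Q \geq 2$, $P \geq 100$ and $V \geq 1$. Let $(\lambda_i)$ be a family of at most $Q$ complex functions on the primes, with $|\lambda_i(p)| \leq 3$. Suppose that for all $i \neq i'$ there is a nontrivial character $\Psi$ as above, of size at most $Q$, such that
\[
\lambda_i(p)\overline{\lambda_{i'}(p)} = \sum_{\Nm \mathfrak{P}=p}\Psi(\mathfrak{P}) \qquad \text{for all } p \nmid D_L\Nm\fq .
\]
Put $t=\lceil 12\log Q/\log P\rceil$. Then the number of $i$ with $\bigl|\sum_{P<p\leq 2P}\lambda_i(p)\bigr|>P/V$ is
\[
O\bigl((2tV^2)^t\log^9(PQ)\bigr).
\]
\end{lemma}

\begin{proof}
Redefine $\lambda_i(p)=0$ for $p<100$, and extend $\lambda_i$ to a completely multiplicative function. Put $Y=(2P)^t \geq Q^{12}$ and
\[
S_{ii'} = \sum_{n \geq 1}\lambda_i(n)\overline{\lambda_{i'}(n)}\exp(-n/Y).
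\]
From $\exp(-n/Y) \ll (Y/n)^{1+1/\log Y}$ we get $S_{ii} \ll Y\log^9 Y$.

For $i \neq i'$, the Dirichlet series of $\lambda_i\overline{\lambda_{i'}}$ is $L(u,\Psi)$ times an Euler product. For $\operatorname{Re} u \geq 3/4$, the factors of this product are $1+O(p^{-3/4})$ if $p<100$ or $p \mid D_L\Nm\fq$, and $1+O(p^{-3/2})$ otherwise. So the product is holomorphic and $O(Q)$ there. Hence $S_{ii'} \ll Q^2Y^{3/4}$, and
\[
\sum_{i'}|S_{ii'}| \ll Y\log^9Y+Q^3Y^{3/4} \ll Y\log^9 Y .
\]

Now expand $\bigl(\sum_{P<p\leq 2P}\lambda_i(p)\bigr)^t=\sum_{n \leq Y}c_n\lambda_i(n)$. The coefficients do not depend on $i$, and $\sum c_n^2 \leq t!\,P^t$. We apply Bombieri's inequality
\[
\sum_i|\langle v,v_i\rangle|^2 \leq \|v\|^2\max_i\sum_{i'}|\langle v_i,v_{i'}\rangle|
\]
to the vectors $v=(c_n\exp(n/2Y))_n$ and $v_i=(\lambda_i(n)\exp(-n/2Y))_n$. The number of $i$ in question, multiplied by $(P/V)^{2t}$, is therefore $O(t!\,P^t(2P)^t\log^9Y)$. Since $t! \leq t^t$ and $\log Y \ll \log(PQ)$, the lemma follows.
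\end{proof}

\subsection{Exceptional fields}

From now on $X$ is sufficiently large, and
\begin{equation}
\cL=\log X, \qquad Z=\lceil\exp(\cL^{1/6})\rceil, \qquad M_0=\exp(\cL^{1/5}), \qquad P_0=\exp(\cL^{1/2}).
\end{equation}
In this subsection, $K$ is $\Q$ or a quadratic or cyclic cubic field, with $f_K \leq X^7$.

\begin{definition}
A \textsf{test map} for $K$ is a surjective homomorphism $\Phi$ from the ray class group of $K$ modulo a positive integer $M \leq M_0$ to a group $G$, such that:
\begin{itemize}
\item $\#G$ is prime to $6$ and at most $M_0^2$; and
\item if $K \neq \Q$, then $\Phi$ vanishes on the ideals generated by rational integers prime to $M$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:exc}
There is a set $\cE=\cE(X)$ of quadratic and cyclic cubic fields, with
\begin{equation}\label{eqn:exc}
\sum_{K \in \cE}f_K^{-1/2} \ll \cL^{-A} \qquad \text{for every } A>0,
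\end{equation}
such that the following hold for $K \notin \cE$.
\begin{enumerate}
\item Every nontrivial Dirichlet character $\chi$ belonging to $K$ satisfies
\[
\Bigl|\sum_{Z<m\leq 2Z}\chi(m)\Bigr| \leq \frac{Z}{10\log Z}.
\]
\item Let $\Phi$ be a test map with target $G$, let $T \subseteq G$, and let $P \in [P_0,X^3]$ be a power of $2$. The number of degree one primes $\fp$ of $K$ with $P<\Nm\fp\leq 2P$ and $\Phi(\fp) \in T$ is $O(P\cL^2\,\#T/\#G)$.
\end{enumerate}
\end{prop}

\begin{proof}
First we put into $\cE$ the fields for which (a) fails. Apply Lemma \ref{lem:Linnik} to the primitive Dirichlet characters with conductor in $(H,2H]$, where $1 \leq H \leq X^7$. We take $Q=4H^2$, $P=Z$ and $V=10\log Z$. Then $t \leq 1+12\cL^{-1/6}\log Q$ and $2tV^2 \leq \cL^2$. So (a) fails for $O(\cL^{2t+9})=O(\cL^{11}H^{1/4})$ of these characters. For any fixed $B$, the Siegel--Walfisz theorem shows that (a) holds for conductors up to $\cL^B$ once $X$ is large. Summing dyadically, these fields contribute $O(\cL^{11-B/4})$ to \eqref{eqn:exc}.

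Next we prove (b) when $f_K \leq f_0:=\exp(\cL^{1/3})$. Up to a constant, the count is at most the sum of $\exp(-\Nm\fa/P)$ over all integral ideals $\fa$ prime to $M$ with $\Phi(\fa) \in T$. Expand the indicator function of $T$ in characters of $G$. Each coefficient has absolute value at most $\#T/\#G$. By \eqref{eqn:smooth}, the sum is
\[
\ll \frac{\#T}{\#G}\bigl(P\log^2P+M_0^2 \cdot f_0^2M_0^3P^{3/4}\bigr) \ll \frac{\#T}{\#G}P\cL^2 .
\]

Finally let $f_K>f_0$. We put $K$ into $\cE$ if there are a power of two $P \in [P_0,X^3]$ and a nontrivial character $\psi$ factoring through a test map such that
\[
\Bigl|\sum_{P<p\leq 2P}\lambda_K(p)\Bigr|>\frac{P}{M_0^2}, \qquad \text{where } \lambda_K(p)=\sum_{\Nm\fp=p}\psi(\fp).
\]
If there are no such $P$ and $\psi$, then (b) follows by expanding in characters.

It remains to count these last fields. Fix $P$, the degree $d \in \{2,3\}$, and a range $H<f_K\leq 2H$ with $H \geq f_0$. Choose one $\psi$ for each field. For distinct fields $K,K'$, with characters $\psi,\psi'$ and moduli $M,M'$, let
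\[
L=KK', \qquad \Psi=(\psi\circ\Nm_{L/K})\,(\overline{\psi'}\circ\Nm_{L/K'}).
\]
A prime splits completely in $L$ exactly when it does so in $K$ and in $K'$, and the primes of $L$ above it then correspond to pairs $(\fp,\fp')$. So the identity required in Lemma \ref{lem:Linnik} holds.

For an ideal $\fa$ of $K$ prime to $MM'$, we have
\[
\Psi(\fa\cO_L)=\psi(\fa)^d\,\overline{\psi'}(\Nm(\fa)\cO_{K'})=\psi(\fa)^d .
\]
The order of $\psi$ is prime to $d$, so $\Psi$ is nontrivial. By the conductor--discriminant formula, its size is at most $(2H)^{16}M_0^{18} \leq H^{17}$.

Apply Lemma \ref{lem:Linnik} with $Q=H^{17}$ and $V=M_0^2$, so that $t \leq 1+204\cL^{-1/2}\log H$. The number of fields is
\[
\ll M_0^{5t}\cL^9=\exp\bigl(O(\cL^{1/5}+\cL^{-3/10}\log H)\bigr) \ll H^{1/8}.
\]
There are $O(\cL)$ choices for $P$ and $d$. Summing dyadically over $H$, these fields contribute $O(f_0^{-1/4})$ to \eqref{eqn:exc}.
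\end{proof}

\subsection{Auxiliary primes}

\begin{lemma}\label{lem:aux}
Let $\cP$ be a set of at least $Z/(10\log Z)$ primes in $(Z,2Z]$. Let $n$ be a positive integer with $\log n \leq \cL^2$. Then there is an integer $\ell \geq Z^{9/10}$, prime to $n$, that divides $m-1$ for at least $\cL$ primes $m \in \cP$.
\end{lemma}

\begin{proof}
Let $Z_0=\exp(\sqrt{\log Z})$. Write $m-1=g_m\ell_m$, where the prime factors of $g_m$ are at most $Z_0$ and those of $\ell_m$ exceed $Z_0$. We discard three kinds of primes $m$.
\begin{itemize}
\item Those with $g_m>Z^{1/10}$. With $\delta=1/\log Z_0$, Rankin's trick bounds their number by
\[
2Z^{1-\delta/10}\prod_{p \leq Z_0}(1-p^{\delta-1})^{-1} \ll Z\exp\bigl(-\tfrac{1}{10}\sqrt{\log Z}\bigr)\log^3Z_0 .
\]
\item Those with $\gcd(\ell_m,n)>1$. There are at most $2Z\omega(n)/Z_0$ of them.
\item Those for which $m-1$ has no prime factor in $(\cL^2,Z_0]$. By the upper bound sieve \cite[Theorem 2.2]{HR}, their number is $O\bigl(\frac{Z}{\log Z}\cdot\frac{\log\cL}{\log Z_0}\bigr)$.
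\end{itemize}
Each count is $o(Z/\log Z)$. So at least $Z/(20\log Z)$ primes remain, and they satisfy $Z^{9/10} \leq \ell_m \leq 2Z/\cL^2$. Some value of $\ell_m$ is therefore taken at least $\cL^2/(40\log Z) \geq \cL$ times.
\end{proof}

\section{Estimates for Thue--Mahler equations}\label{sec:TM}

In this section, we show that few integers are radicals of values of an admissible form. All implied constants are absolute.

\subsection{Statement and reduction}

\begin{theorem}\label{thm:TM}
Let $F$ be an admissible form with coefficients at most $X$ in absolute value, whose splitting field has no subfield in $\cE$. Let $\exp(\cL^{2/3}) \leq R \leq X^2$. Consider the coprime pairs $(x,y)$ such that $F(x,y) \neq 0$,
\[
R \leq \rad F(x,y)<2R,
\]
and the largest prime factor of $F(x,y)$ occurs with exponent at most $X^2$. The number of these pairs is $O(R\exp(-\cL^{1/50}))$.
\end{theorem}

We call these pairs \textsf{solutions}, and we call $\rad F(x,y)$ the radical of a solution. Put $W=\cL^{1/40}$. The theorem follows from the next proposition, in which only one prime varies.

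\begin{prop}\label{prop:oneprime}
Let $r'<2R$ be squarefree with $\omega(r')+1 \leq W$, and let $P \in [P_0,X^3]$ be a power of $2$. There are $O(P/Z)$ primes $p \in (P,2P]$ such that some solution has radical $r'p$ and largest prime factor $p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:TM}, given the proposition]
By Theorem \ref{thm:Evertse}, there is a constant $\kappa$ such that each $r$ is the radical of $O(\kappa^{\omega(r)})$ solutions. The radicals with $\omega(r)>W$ therefore account for
\[
\ll 2^{-W}\sum_{r<2R}(2\kappa)^{\omega(r)} \ll R\cL^{O(1)}2^{-W}
\]
solutions. If $\omega(r) \leq W$, write $r=r'p$ with $p$ the largest prime factor. Then $p \geq R^{1/W}>2P_0$. For each of the $O(\cL)$ dyadic ranges $P<p\leq 2P$, there are at most $2R/P$ values of $r'$. So there are $O(R\cL/Z)$ such radicals, accounting for $O(\kappa^WR\cL/Z)$ solutions. Both bounds are $O(R\exp(-\cL^{1/50}))$.
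\end{proof}

\subsection{Sieving the largest prime}

\begin{proof}[Proof of Proposition \ref{prop:oneprime}]
After a bounded substitution in $\mathrm{GL}_2(\Z)$, we may assume $F(1,0) \neq 0$. Put $D=r'F(1,0)\disc F$. This nonzero integer has $O(\cL)$ prime factors, so we may ignore the primes $p \mid D$. The splitting field $K_F$ is unramified outside $\disc F=O(X^6)$, so its subfields have conductor at most $X^7$.

\emph{Step 1: factorization.} Let $\theta$ be a root of $F(t,1)$, and let $\fc_\theta$ be the fractional ideal $(1,\theta)$ of $\Q(\theta)$. By Gauss's lemma, $(x-\theta y)\fc_\theta^{-1}$ is an integral ideal of norm $|F_\theta(x,y)|$, where $F_\theta$ is the primitive irreducible factor of $F$ with root $\theta$.

Consider a solution with radical $r'p$. Since $p \nmid D$, we have $p \nmid y$, and $x/y$ is a simple root of $F(t,1)$ modulo $p$. So $p$ divides the value of exactly one irreducible factor. There are at most four factors, so we may fix this factor and a root $\theta$ of it. Let $K=\Q(\theta)$ have degree $d \leq 3$ and class number $h$, and note that $\log h \ll \cL$. By the Dedekind--Kummer theorem,
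\begin{equation}\label{eqn:factor}
(x-\theta y)=\fp^k\,\fb\,\fc_\theta .
\end{equation}
Here $\Nm\fp=p$ and $1 \leq k \leq X^2$, and $\fb$ is composed of primes dividing $r'$.

Choose a root $\theta'$ of each other irreducible factor. The ideal $(x-\theta'y)\fc_{\theta'}^{-1}$ is composed of primes dividing $r'$. So as the solution varies, $x-\theta'y$ stays in one coset of the group $\cO_{\Q(\theta')}[1/r']^\times$. By Dirichlet's unit theorem, this group can be generated by at most $[\Q(\theta'):\Q]\,W$ elements. The same bound holds with $\theta$ in place of $\theta'$.

\emph{Step 2: sorting the solutions.} Let $\cP$ be the set of primes $m \in (Z,2Z]$ that split completely in $K_F$ and do not divide $D$. The field $K_F$ is abelian of degree at most $4$. So Proposition \ref{prop:exc}(a) and the prime number theorem give $\#\cP \geq Z/(10\log Z)$.

For each solution, Lemma \ref{lem:aux} with $n=6hk$ gives an integer $\ell \in [Z^{9/10},2Z]$ prime to $6hk$. We sort the solutions according to the following data:
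\begin{itemize}
\item the integer $\ell$;
\item the residue of $k$ modulo $\ell$;
\item for each $\theta'$, the class of $x-\theta'y$ modulo $\ell$th powers in $\cO_{\Q(\theta')}[1/r']^\times$.
\end{itemize}
There are at most $(2Z)^{2+(4-d)W}$ classes. Fix one of them.

Put $w=\lceil 10W\rceil+10$, so that $w \leq \cL$. Let $M$ be a product of $w$ distinct primes $m \in \cP$ with $m \equiv 1 \pmod \ell$. Then $M \leq (2Z)^w \leq M_0$, because $1/6+1/40<1/5$. None of these primes divides $F(x,y)$, since $m \nmid r'$ and $m<p$.

\emph{Step 3: a restriction at each $m \mid M$.} Put $\Gamma_m=\F_m^\times/\F_m^{\times\ell}$, a cyclic group of order $\ell$. Fix a prime of $K_F$ above $m$. For $\gamma \in K^\times$ prime to $m$, let $\gamma_1,\dots,\gamma_d \in \F_m^\times$ be the reductions of the conjugates of $\gamma$. Define
\[
\phi_m(\gamma)=
\begin{cases}
\gamma_1 \in \Gamma_m, & \text{if } d=1;\\
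(\gamma_1/\gamma_d,\dots,\gamma_{d-1}/\gamma_d) \in \Gamma_m^{d-1}, & \text{if } d=2,3.
\end{cases}
\]
This homomorphism is surjective. We claim that, for the solutions in our class, $\phi_m(x-\theta y)$ lies in a fixed subset $T_m$ of density at most $Z^{-1/2}$.

If $d=3$, then $\phi_m(x-\theta y)$ depends only on the point $(x:y) \in \PP^1(\F_m)$. So the density is at most $(m+1)/\ell^2 \ll Z^{-4/5}$.

If $d \leq 2$, then $F$ has at least two roots that are not conjugate to $\theta$. (A cubic form with square discriminant has no irreducible quadratic factor.) For each of these two roots $\theta''$, our class determines the image of $x-\theta''y$ in $\Gamma_m$. This leaves $g=(m-1)/\ell \leq 2Z^{1/10}$ possible residues. The two roots are distinct modulo $m$, so the pair $(x,y)$ takes at most $g^2$ values modulo $m$. The density is thus at most $g^2/\ell \ll Z^{-7/10}$. This proves the claim.

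\emph{Step 4: passing to ideals.} Let $\phi=(\phi_m)_{m \mid M}$, with target $G_0$ written additively. It is surjective by the Chinese remainder theorem. Let $U=\phi(\cO_K[1/r']^\times)$ and $G=G_0/U$. Then $\#U \leq \ell^{dW}$. Multiplication by $h$ and by $k$ is invertible on $G$.

For a fractional ideal $\fa$ prime to $M$, write $\fa^h=(\gamma)$ and put
\[
\Phi(\fa)=h^{-1}\phi(\gamma) \in G .
\]
This does not depend on the choice of $\gamma$. The map $\Phi$ is a homomorphism, it vanishes on the primes dividing $r'$, and it satisfies $\Phi((\gamma))=\phi(\gamma)$ on principal ideals. In particular it is surjective and factors through the ray class group modulo $M$. If $d \geq 2$, it vanishes on rational integers. Since $\#G$ divides $\ell^{2w} \leq M_0^2$, we conclude that $\Phi$ is a test map.

By \eqref{eqn:factor}, we have $k\Phi(\fp)=\phi(x-\theta y)-\Phi(\fc_\theta)$. The residue of $k$ modulo $\ell$ is fixed, so $\Phi(\fp)$ lies in a fixed set $T \subseteq G$ with
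\[
\frac{\#T}{\#G} \leq \#U\cdot\frac{\prod_m\#T_m}{\#G_0} \leq (2Z)^{dW}Z^{-w/2}.
\]
Now apply Proposition \ref{prop:exc}(b) and sum over the classes from Step 2. The number of primes $p$ is
\[
\ll P\cL^2(2Z)^{2+4W}Z^{-5W-5} \ll P/Z . \qedhere
\]
\end{proof}

\section{Estimates for twist classes}\label{sec:tw}

In this section, we prove Theorem \ref{intro:tw}. The bounds \eqref{eqn:moment} and Theorem \ref{thm:tw} are trivial when $\cJ_N$ is finite, so we take $N \in \{7,10,12,13,16,18,25\}$.

\subsection{Decomposition and outline}

Let $R_1,R_2,S \geq 1$ be powers of $2$. We define the \textsf{box}
\[
\cB=\{j \in \cJ_N : \cond(j) \leq X,\ R_1 \leq r_1<2R_1,\ R_2 \leq r_2<2R_2,\ S \leq s<2S\}.
\]
By Lemma \ref{lem:descent}(a), a nonempty box has
\begin{equation}\label{eqn:box}
R_1R_2S^2 \leq \fd^4X .
\end{equation}
So there are $O(\cL^3)$ nonempty boxes.

\begin{lemma}\label{lem:trivial}
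For $i=1,2$ and any fixed $\kappa \geq 1$, we have
\begin{equation}\label{eqn:trivial}
\sum_{j \in \cB}\kappa^{\omega(r_is)} \ll R_iS\cL^{O(1)} .
\end{equation}
Moreover,
\begin{equation}\label{eqn:moment}
\sum_{\substack{j \in \cJ_N\\ \cond(j) \leq X}}16^{\omega(\cond(j))} \ll X^{1/2}\cL^{O(1)} .
\end{equation}
\end{lemma}

\begin{proof}
The element $\sigma$ and the pair $(x,y)$ determine $j$, and $\rad F_{\sigma,i}(x,y)=r_i$. So \eqref{eqn:trivial} follows from Theorem \ref{thm:Evertse} and Lemma \ref{lem:descent}(b).

For \eqref{eqn:moment}, write $\fd^4\cond(j)=r_1r_2s^2n$, with $n$ an integer. Then $\omega(\cond(j)) \leq \omega(r_1s)+\omega(r_2s)+\omega(n)$, and
\[
16^{\omega(n)} \ll n^{1/2} \ll \bigl(X/(R_1R_2S^2)\bigr)^{1/2}.
\]
By the Cauchy--Schwarz inequality and \eqref{eqn:trivial} with $\kappa=256$, each box contributes $O(X^{1/2}\cL^{O(1)})$.
\end{proof}

The geometric mean of the two bounds \eqref{eqn:trivial} gives $\#\cB \ll X^{1/2}\cL^{O(1)}$. So it is enough to save an arbitrary power of $\cL$ in one of them. When $R_1$ is large, the saving comes from Theorem \ref{thm:TM}. When $R_1$ and $R_2$ are both small, we sieve $\sigma$ instead.

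\subsection{Bounds for the boxes}

\begin{lemma}\label{lem:large}
If $R_1 \geq \exp(\cL^{2/3})$, then $\#\cB \ll R_1S\cL^{-A}$ for every $A>0$.
\end{lemma}

\begin{proof}
There are $O(S\cL^3)$ values of $\sigma$. Call $\sigma$ exceptional if the splitting field of $F_{\sigma,1}$ has a subfield in $\cE$.

Suppose that $\sigma$ is not exceptional. The form $F_{\sigma,1}$ is admissible, with coefficients $O(X^{1/2})$. The integer $r_1$ is large and squarefree, so its largest prime factor $p$ does not divide $\fd$. By \eqref{eqn:vals} and Lemma \ref{lem:local}(a), the exponent of $p$ in $F_{\sigma,1}(x,y)$ is $O(X\cL)$. So Theorem \ref{thm:TM} applies, and $\sigma$ accounts for $O(R_1\exp(-\cL^{1/50}))$ elements of $\cB$.

By \eqref{eqn:exc}, a field of bounded conductor does not lie in $\cE$ when $X$ is large. So by Lemma \ref{lem:descent}(d), the number of $s \in [S,2S)$ that come from an exceptional $\sigma$ is
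\[
\ll \#\{K \in \cE : f_K \ll S\} \ll S^{1/2}\cL^{-A}.
\]
Each such $s$ comes from $O(4^{\omega(s)})=O(S^{1/2})$ values of $\sigma$. By Theorem \ref{thm:Evertse}, each $\sigma$ accounts for $O(R_1\cL^{O(1)})$ elements of $\cB$. Since $A$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:small}
If $R_1R_2 \leq \exp(3\cL^{2/3})$ and $S>X^{1/3}$, then $\#\cB \ll S\exp(-\cL^{3/4})$.
\end{lemma}

\begin{proof}
If $e=1$, the box is empty. If $e=2$, then $\deg C_1C_2 \geq 4$, and Theorem \ref{thm:Evertse} applied to $C_1C_2$ gives $\#\cB \ll R_1R_2\cL^{O(1)}$. So let $e=3$, in which case $C_1$ and $C_2$ are linear.

Fix $r_1$ and $r_2$. They have $O(\cL^{2/3})$ prime factors. By Theorem \ref{thm:APR}, there is an integer $\Lambda$ with $\log\Lambda \leq 2\log^2\cL$ that is divisible by $m-1$ for at least $\cL$ primes $m$. Choose $w=\lceil\cL^{4/5}\rceil$ of these primes that do not divide $\fd r_1r_2$.

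Next fix the signs of $C_1(a,b)$ and $C_2(a,b)$, and the exponents in their prime factorizations modulo $\Lambda$. Together with the choice of $r_1$ and $r_2$, there are $\exp(O(\cL^{2/3}\log^2\cL))$ possibilities. For each chosen $m$, these data determine $C_1(a,b)$ and $C_2(a,b)$ modulo $m$. So they determine $a-b\zeta$ modulo $m$.

The prime $m$ is unramified in $\Z[\zeta]$ and does not divide $a-b\zeta$. We can therefore fix a prime $\fm \mid m$ that does not divide $a-b\zeta=\sigma\xi^3$. The class of $\sigma$ in $(\Z[\zeta]/\fm)^\times$ modulo cubes is then determined, and there are three such classes. Let $\mathfrak{M}$ be the product of the $w$ primes $\fm$. Then $\log\Nm\mathfrak{M} \ll \cL^{4/5}\log^2\cL$, so $\Nm\mathfrak{M} \leq S^{1/2}$.

Write $\sigma=\sigma_1\sigma_2^2$ with $\sigma_1\sigma_2$ squarefree. As in the proof of Lemma \ref{lem:descent}, we have $\Nm(\sigma_1\sigma_2)=s<2S$. Fix whichever of $\sigma_1,\sigma_2$ has the smaller norm $n$. The other has norm less than $2S/n$, and $2S/n \geq \Nm\mathfrak{M}$. Its class modulo cubes is determined at each $\fm$, so it lies in one of at most $3^{-w}\Nm\mathfrak{M}$ residue classes modulo $\mathfrak{M}$. The lattice $\mathfrak{M}$ is similar to $\Z[\zeta]$, so this leaves $O(3^{-w}S/n)$ possibilities. Summing over the smaller factor, there are $O(3^{-w}S\cL)$ possibilities for $\sigma$.

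Finally, by Theorem \ref{thm:Evertse}, each pair $(\sigma,r_1)$ comes from $\exp(O(\cL^{2/3}))$ values of $j$. Altogether,
\[
\#\cB \ll S\,3^{-w}\exp\bigl(O(\cL^{2/3}\log^2\cL)\bigr) \ll S\exp(-\cL^{3/4}). \qedhere
\]
\end{proof}

We can now prove Theorem \ref{intro:tw}.

\begin{theorem}\label{thm:tw}
For every $A>0$, we have $\Ntw_N(X) \ll X^{1/2}\cL^{-A}$.
\end{theorem}

\begin{proof}
It suffices to prove this bound for each box. If $R_1 \geq \exp(\cL^{2/3})$, take the geometric mean of Lemma \ref{lem:large} and \eqref{eqn:trivial} for $i=2$, and use \eqref{eqn:box}.

Now let $R_1<\exp(\cL^{2/3})$. If $R_2 \geq \exp(2\cL^{2/3})$, then \eqref{eqn:box} gives
\[
R_1S \ll X^{1/2}(R_1/R_2)^{1/2} \leq X^{1/2}\exp(-\tfrac12\cL^{2/3}).
\]
The last bound for $R_1S$ also holds if $S \leq X^{1/3}$. In both cases \eqref{eqn:trivial} for $i=1$ suffices. The remaining boxes are covered by Lemma \ref{lem:small}, because $S \ll X^{1/2}$.
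\end{proof}

\section{Estimates for rational isomorphism classes}\label{sec:main}

In this section, we sum over twists to prove Theorem \ref{intro:main}. We then treat ranks and the excluded degrees.

\subsection{Setup}

M\"obius inversion shows that, for $n \geq 1$ and $Y>0$, the number of squarefree positive integers $c \leq Y$ prime to $n$ is
\[
\frac{6Y}{\pi^2}\prod_{p \mid n}\frac{p}{p+1}+O(2^{\omega(n)}Y^{1/2}).
\]
Let $j \in \cJ_N$ and $q=\cond(j)$. In the notation of Lemma \ref{lem:twists}, define
\begin{equation}
c(j) := \frac{6}{\pi^2}\Bigl(\prod_{p \mid 2q}\frac{p}{p+1}\Bigr)\sum_i\nu_i^{-1/2}.
\end{equation}
Then $0<c(j) \ll 2^{\omega(q)}q^{-1/2}$. By that lemma, the number of curves with invariant $j$ and conductor at most $X$ is
\begin{equation}\label{eqn:onej}
c(j)X^{1/2}+O\bigl(4^{\omega(q)}(X/q)^{1/4}\bigr),
\end{equation}
uniformly in $j$.

\subsection{Proof of the main theorem}

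\begin{theorem}\label{thm:main}
Let $N=7$ or $N \geq 10$. The series
\begin{equation}\label{eqn:cN}
c_N := \sum_{j \in \cJ_N}c(j)
\end{equation}
converges, and $\cN_N(X)=c_NX^{1/2}+O(X^{1/2}/\log^AX)$ for every $A>0$.
\end{theorem}

\begin{proof}
All sums below are over $j \in \cJ_N$, and we write $q=\cond(j)$. Theorem \ref{thm:tw}, the bound \eqref{eqn:moment} and the Cauchy--Schwarz inequality give
\[
\sum_{q \leq Y}4^{\omega(q)} \ll Y^{1/2}/\log^{A+1}Y \qquad (Y \geq 2).
\]
By dyadic summation,
\[
\sum_{q>X}c(j) \ll 1/\log^AX \qquad \text{and} \qquad \sum_{q \leq X}4^{\omega(q)}q^{-1/4} \ll X^{1/4}/\log^AX .
\]
By Lemma \ref{lem:CM}, $\cN_N(X)$ is the sum of \eqref{eqn:onej} over those $j \in \cJ_N$ with $q \leq X$. The theorem follows.
\end{proof}

\subsection{Ranks, and the remaining degrees}

\begin{corollary}\label{cor:rank}
Let $N=7$ or $N \geq 10$, and suppose $\cJ_N$ is nonempty. Among the curves counted by $\cN_N(X)$, the proportions with $2^\infty$-Selmer corank $0$ and $1$ each tend to $1/2$.
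\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eqn:onej}, the curves with $\cond(j)>Y$ have limiting proportion $c_N^{-1}\sum_{\cond(j)>Y}c(j)$. This tends to $0$ as $Y \to \infty$. So it suffices to treat the twists by $c^*$ of a single curve $E_i$ from Lemma \ref{lem:twists}, ordered by $c$.

Smith \cite[Theorem 1.1]{Smith} shows that the twist of a fixed curve by $d$ has corank at most $1$ for a set of integers $d$ of density $1$. The integers $c^*$ have positive density, so almost all of our twists have corank at most $1$.

By Monsky \cite{Monsky}, the corank is even exactly when the root number is $+1$. Twisting $E_i$ by $c^*$ multiplies its root number by the Jacobi symbol $\bigl(\frac{-\nu_i}{c}\bigr)$. Since $-\nu_i$ is not a square, this symbol has mean zero over the squarefree $c$ prime to $2q$.
\end{proof}

\begin{remark}
In particular, at least half of these curves have rank $0$, and almost all have rank at most $1$. With the $2$-converse theorem announced in \cite{OpenAI}, the corank in the corollary may be replaced by the Mordell--Weil rank or the analytic rank.
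\end{remark}

We finish by showing that Theorem \ref{intro:main} fails in all other degrees.

\begin{prop}\label{prop:other}
If $N \in \{1,2,3,4,5,6,8,9\}$, then $\cN_N(X) \gg X^{1/2}\log X$.
\end{prop}

\begin{proof}
Each such $N$ divides $5$, $6$, $8$ or $9$, so it suffices to treat these four degrees. The curves $X_1(5)$, $X_0(6)$, $X_0(8)$ and $X_0(9)$ are isomorphic to $\PP^1_\Q$, and each has four cusps and no elliptic points. So the zeros of $j$ on them are triple, and the zeros of $j-1728$ are double.

Let $C(a,b)$ be the quartic form defining the cusps, and let $j=j(a:b) \neq 0,1728,\infty$ with $a,b$ coprime. Let $p$ lie outside a suitable fixed finite set containing $2$ and $3$. If $p \nmid C(a,b)$, then $v_p(j)$ is a nonnegative multiple of $3$ and $v_p(j-1728)$ is even, so some twist has good reduction at $p$. If $p \mid C(a,b)$, then $v_p(j)<0$, so some twist has multiplicative reduction. Conductor exponents are bounded at the finitely many other primes. Hence $\cond(j) \ll \max(|a|,|b|)^4$, and so $\Ntw_N(Y) \gg Y^{1/2}$ for large $Y$.

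Twisting by $c^*$, with $c$ odd and squarefree, multiplies the conductor by at most $c^2$. So by partial summation,
\[
\cN_N(X) \gg \sum_{\substack{j \in \cJ_N\\ \cond(j) \leq X}}\Bigl(\frac{X}{\cond(j)}\Bigr)^{1/2} \geq \frac{X^{1/2}}{2}\int_1^X\frac{\Ntw_N(Y)}{Y^{3/2}}\,\mathrm{d}Y \gg X^{1/2}\log X . \qedhere
\]
\end{proof}

\end{document}
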